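# Games on probabilistic timed automata: a short proof by comparing dates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwiatkowska, Norman and Trivedi showed that expected reachability-time and discounted-time games on probabilistic timed automata reduce to games on the boundary region graph, and hence lie in NEXPTIME ∩ co-NEXPTIME. The known proofs analyse the shape of the value function. We replace that analysis by one induction along a play: the earliest and latest dates of a move are monotone in the dates of past events. The same argument proves their conjecture on expected average-time games.

## 1. Introduction

**Previous work.** Asarin and Maler [2] solved reachability-time games on timed automata using *simple functions*. Jurdziński and Trivedi [9, 10] developed the boundary region graph for reachability-time and average-time games without probabilities.

The probabilistic theorem is due to Kwiatkowska, Norman and Trivedi [12]. They introduce *quasi-simple functions* and argue that this class is preserved by continuous extension, minima and maxima, one step of the game, and limits. Value iteration then shows that the value is quasi-simple on each region, and an analysis of thin and thick regions completes the reduction.

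Forejt and the same authors [5] extended the result to simultaneous moves and removed the termination assumption. Their proof repairs a flaw in its conference version. It uses a different class of quasi-simple functions and a convergence argument for step-bounded values. The later digital-clocks approach [11] requires closed, diagonal-free constraints and the zero initial valuation, so it does not give the full theorem.

**What is new.** We prove the results of [12] by letting each player imitate a boundary strategy. Min moves as early as the chosen region allows, and Max as late. On every play, the imitation is at most $\varepsilon$ worse than the original.

This removes the function class and its closure properties, the value iteration and its limit, and the thin/thick case analysis. The reduction imports only region equivalence and classical facts about *finite* stochastic games, both of which the earlier proofs also use.

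The comparison does not depend on the payoff, so it also covers expected average time. That reduction was conjectured in the conclusion of [12], and I know of no earlier proof. The extensions in [5] are not treated here.

**Borrowed ideas.** Approximating boundary strategies by real ones appears in [10], where optimal strategies of a special "type-preserving" form are needed. Our lemma needs no such form. Describing clocks by their reset dates is standard, and monotone maps that commute with adding constants are familiar from the theory of min-max functions [6].

## 2. Definitions and statement

### The timed game

Fix a finite nonempty set $X$ of clocks and a bound $k\in\mathbb N$. As in [12], valuations are points $\nu\in[0,k]^X$. We write $\nu+t$ for adding $t$ to every clock and $\nu[C:=0]$ for resetting the clocks in $C$.

A *zone* is defined by a conjunction of constraints $c\bowtie i$ and $c-c'\bowtie i$, where $i\in\{0,\dots,k\}$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$. The *region* $[\nu]$ consists of the valuations satisfying the same constraints as $\nu$. Valuations in one region reach the same regions by waiting, and the same region by any given reset [1].

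The game $G$ has finitely many locations and actions. Each location belongs to Min or Max, and some locations are final. A location $\ell$ has an invariant zone $\mathrm{Inv}(\ell)$. For each action $a$ it has a guard zone $E(\ell,a)$ and a distribution $\delta(\ell,a)$ on pairs $(C,\ell')$ with $C\subseteq X$.

States are pairs $(\ell,\nu)$ with $\nu\in\mathrm{Inv}(\ell)$. The owner of $\ell$ chooses a *move* $(t,a)$ with $t\ge0$ and $\nu+t\in \mathrm{Inv}(\ell)\cap E(\ell,a)$. By convexity the invariant holds throughout the delay. An outcome $(C,\ell')$ is then drawn from $\delta(\ell,a)$, and play moves to $(\ell',(\nu+t)[C:=0])$. A move is available only if all its possible results are states. As usual, every state has an available move.

A strategy maps histories to discrete distributions on available moves. It is *pure* if it does not randomise, and *positional* if it is pure and depends only on the current state.

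Let $t_n$ be the $n$th delay, and call $T_n=t_1+\dots+t_n$ the *date* of the $n$th move. Let $N$ be the number of moves up to the first visit to a final location. Min minimises, and Max maximises, one of

$$
\mathrm{Reach}=\mathbb E[T_N],\qquad
\mathrm{Disc}=\mathbb E\sum_{n\ge1}\lambda^n t_n=(1-\lambda)\sum_{n\ge1}\lambda^n\,\mathbb E[T_n],\qquad
\mathrm{Avg}=\limsup_{n}\frac{\mathbb E[T_n]}{n},
\tag{1}
$$

where $0\le\lambda<1$. For Reach only, we assume termination, as does [12]:

> **(T)** From every state and under every pair of strategies, $N<\infty$ almost surely.

The non-Zeno assumption of [12] is not needed.

A game is *determined* if the inf-sup and sup-inf of its payoff agree at every state $s$. Their common value is $\mathrm{Val}(s)$. The *optimality equations* $\mathrm{Opt}(G)$ for Reach require $P(s)=0$ at final states and

$$
P(s)=\inf_{(t,a)}\Big\{t+\sum_{s'}p(s'\mid s,t,a)\,P(s')\Big\}
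\tag{2}
$$

at Min's other states, with $\sup$ in place of $\inf$ at Max's. Here $p$ is the transition probability.

### The boundary game

Call $m=(a,\zeta')$ a *region move* at $(\ell,\zeta)$ if some state $(\ell,\nu)$ with $\nu\in\zeta$ has an available move $(t,a)$ with $[\nu+t]=\zeta'$. By the properties of regions, every $\nu\in\zeta$ then has a delay leading into $\zeta'$, and every such delay is available with $a$.

The region $\zeta'$ is defined by constraints on clock differences and by one constraint for each clock $c$. The latter has the form $c=l_c=u_c$ or $l_c<c<u_c$, with integers $l_c,u_c$. Waiting does not change differences, so the difference constraints already hold on $\zeta$. Hence, for $\nu\in\zeta$, the delays leading into $\zeta'$ form a nonempty interval with endpoints

$$
\mathrm{lo}_m(\nu)=\max\Big(0,\ \max_c\,(l_c-\nu(c))\Big),\qquad
\mathrm{hi}_m(\nu)=\min_c\,(u_c-\nu(c)).
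\tag{3}
$$

Use the same formulas on the closure $\overline\zeta$. By continuity, $\mathrm{lo}_m\le\mathrm{hi}_m$ there, and both delays lead into $\overline{\zeta'}$.

The *boundary region game* $\widehat G$ has states $(\ell,\nu,\zeta)$, where $\zeta\subseteq\mathrm{Inv}(\ell)$ is a region and $\nu\in\overline\zeta$. The owner of $\ell$ chooses a region move $m=(a,\zeta')$ at $(\ell,\zeta)$ and a delay $t\in\{\mathrm{lo}_m(\nu),\mathrm{hi}_m(\nu)\}$. An outcome $(C,\ell')$ drawn from $\delta(\ell,a)$ leads to

$$(\ell',\ (\nu+t)[C:=0],\ \zeta'[C:=0]).$$

The payoffs and the equations $\mathrm{Opt}(\widehat G)$ are defined as for $G$. For $s=(\ell,\nu)$, put $\hat s=(\ell,\nu,[\nu])$, and let $\widehat G_s$ be the part of $\widehat G$ reachable from $\hat s$.

*A point of definition.* In [12] the boundary delays are introduced as the infimum and supremum above, and are then written as $b-\nu(c)$ with $b$ an integer. That notation omits the infimum $0$ when no clock has an integer value. This delay must be included, as it is in (3). Otherwise Min, with one clock at $1/2$ and an always enabled action to a final location, would have to wait although her value is $0$.

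### The result

**Theorem.** For each of the payoffs Reach, Disc and Avg:

1. $G$ is determined, $\mathrm{Val}_G(s)=\mathrm{Val}_{\widehat G}(\hat s)$ for every state $s$, and both players have pure $\varepsilon$-optimal strategies for every $\varepsilon>0$.
2. For Reach, if $P$ solves $\mathrm{Opt}(\widehat G)$, then $s\mapsto P(\hat s)$ solves $\mathrm{Opt}(G)$.
3. Given $G$, $s$, $\lambda$ and $\theta$, with all numbers rational and in binary, deciding $\mathrm{Val}_G(s)\le\theta$ is in NEXPTIME ∩ co-NEXPTIME.

Part 2 is Theorem 1 of [12]. Part 3 for Reach and Disc is the upper bound in its Theorem 2. The accompanying lower bound is in Section 4.

We use two classical facts about finite games with real rewards.

> **(F1)** A finite turn-based stochastic game is determined, with optimal positional strategies for both players, under discounted payoff [16] and mean payoff [13]. The same holds for total reward up to a target set, provided every pair of positional strategies reaches the target almost surely from every state. In that case the value is the unique solution of the optimality equations [4, Ch. 4].
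>
> **(F2)** In each of these cases, with rational data, the value of the one-player game left by fixing a positional strategy is computable in polynomial time by linear programming [15].

## 3. Proof

### Dates

In either game, suppose the current date is $T$ and the valuation is $\nu$. Define the *date vector* $\tau$, indexed by $\{0\}\cup X$, by

$$\tau(0)=T,\qquad \tau(c)=T-\nu(c).$$

Thus $\tau(c)$ is the date at which clock $c$ was last reset, or its initial value negated if it has not been reset. A move at date $T'$ that resets $C$ overwrites the coordinates in $\{0\}\cup C$ with $T'$ and changes nothing else.

Adding $T$ to (3), the possible dates of a region move $m$ have endpoints

$$
\mathrm{early}_m(\tau)=\max\Big(\tau(0),\ \max_c\,(\tau(c)+l_c)\Big),\qquad
\mathrm{late}_m(\tau)=\min_c\,(\tau(c)+u_c).
\tag{4}
$$

If $f$ is either of these functions and $\eta$ is real, then evidently

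$$
\tau\le\tau'+\eta\ \text{ in every coordinate}\quad\Longrightarrow\quad f(\tau)\le f(\tau')+\eta .
\tag{5}
$$

### Imitating a boundary strategy

**Lemma 1.** Let $\hat\sigma$ be a pure strategy of Min in $\widehat G_s$, and let $\varepsilon>0$. Min has a pure strategy $\sigma$ in $G$ with the following property. For every strategy $\chi$ of Max in $G$, there is a strategy $\hat\chi$ in $\widehat G_s$ such that the $(\sigma,\chi)$-play from $s$ and the $(\hat\sigma,\hat\chi)$-play from $\hat s$ can be coupled to visit the same locations, with dates satisfying

$$T_n\le \widehat T_n+\varepsilon\quad\text{for all }n.$$

The same holds with the players exchanged and $T_n\ge\widehat T_n-\varepsilon$.

*Proof.* Alongside the real play, Min maintains a *shadow* play in $\widehat G$, starting at $\hat s$. The two plays use the same region moves and the same outcomes, so they always have the same location and region. Write $\tau_n$ and $\hat\tau_n$ for their date vectors after $n$ moves, and put $\varepsilon_n=\varepsilon(1-2^{-n})$. We maintain

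$$\tau_n\le\hat\tau_n+\varepsilon_n, \tag{6}$$

which holds with equality for $n=0$.

*Min's turn.* The shadow follows $\hat\sigma$, which chooses a region move $m$ and one of its two endpoints. In the real play Min makes the region move $m$, at an available date within $\varepsilon2^{-n-1}$ of $\mathrm{early}_m(\tau_n)$. By (5) and (6),

$$
T_{n+1}\le \mathrm{early}_m(\tau_n)+\varepsilon2^{-n-1}
\le \mathrm{early}_m(\hat\tau_n)+\varepsilon_{n+1}
\le \widehat T_{n+1}+\varepsilon_{n+1}.
$$

*Max's turn.* His real move determines a region move $m$. The shadow makes $m$ at its late endpoint. By (5) and (6),

$$
T_{n+1}\le\mathrm{late}_m(\tau_n)\le \mathrm{late}_m(\hat\tau_n)+\varepsilon_n\le\widehat T_{n+1}+\varepsilon_{n+1}.
$$

In either case, the same coordinates of the two vectors are now overwritten with $T_{n+1}$ and $\widehat T_{n+1}$. So (6) persists, and its coordinate $0$ gives the required inequality.

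This defines a pure strategy $\sigma$, because the real history determines the shadow. Indeed, if two reset sets give the same real successor after a region move $(a,\zeta')$, they differ only in clocks that vanish on $\zeta'$. These clocks also vanish on $\overline{\zeta'}$, so the shadow successor is the same too.

Now fix $\chi$. For a shadow history $h$ ending at Max's turn, let $\hat\chi(h)$ be the conditional distribution of the next shadow move given $h$. Choose it arbitrarily if $h$ has probability zero. Min's shadow moves follow $\hat\sigma$, and each outcome has law $\delta(\ell,a)$ given everything before it. By the chain rule, the shadow has the law of the $(\hat\sigma,\hat\chi)$-play.

For Max, exchange early and late, reverse the inequalities, and negate the error terms. ∎

### Finiteness

The next fact is known (see [10, 12]). In terms of dates its proof is immediate.

**Lemma 2.** $\widehat G_s$ is finite. For rational data it can be constructed in exponential time.

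*Proof.* By (4), each new date in $\widehat G$ is a coordinate of the current date vector plus an integer. So every coordinate is always congruent modulo $1$ to one of the $|X|+1$ initial coordinates. A clock value is a difference of two coordinates and lies in $[0,k]$. It therefore takes at most $(k+1)(|X|+1)^2$ values, each of polynomial bit length for rational input. There are at most exponentially many regions, so a graph search using (3) constructs $\widehat G_s$ in exponential time. ∎

### Proof of the theorem

**Part 1.** We first check that (F1) applies to $\widehat G_s$. This game is finite by Lemma 2. For Reach, take any positional pair and any starting state $(\ell,\nu,\zeta)$. Start $G$ at $(\ell,\nu')$ for some $\nu'\in\zeta$. Let both players copy the region moves of the boundary play, using any available delays and sharing outcomes as in Lemma 1. The two plays visit the same locations, so by (T) the boundary play reaches a final location almost surely.

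Let $v$ be the value of $\widehat G_s$ at $\hat s$, and apply Lemma 1 to an optimal positional strategy $\hat\sigma$ of Min. For a fixed sequence of locations, each payoff in (1) is nondecreasing in the dates, and rises by at most $\varepsilon$ when all dates rise by $\varepsilon$. Hence, for every $\chi$,

$$
\mathrm{Payoff}_G(s,\sigma,\chi)\le\mathrm{Payoff}_{\widehat G}(\hat s,\hat\sigma,\hat\chi)+\varepsilon\le v+\varepsilon .
$$

Symmetrically, Max has a pure strategy guaranteeing at least $v-\varepsilon$. Since $\varepsilon$ is arbitrary, Part 1 follows.

**Part 2.** The restriction of $P$ to $\widehat G_s$ solves the equations of that finite game. Uniqueness in (F1) and Part 1 give $P(\hat s)=\mathrm{Val}_G(s)$. It remains to see that $\mathrm{Val}_G$ satisfies $\mathrm{Opt}(G)$, which is clear at final states.

At a non-final state $s$ of Min, let $Q(t,a)$ be the expression in braces in (2), evaluated with $\mathrm{Val}_G$. By playing $(t,a)$ and then $\varepsilon$-optimally from the state reached, Min concedes at most $Q(t,a)+\varepsilon$. By playing $\varepsilon$-optimally after the first move, Max obtains at least $\inf Q-\varepsilon$. So $\mathrm{Val}_G(s)=\inf Q$. Max's states are symmetric.

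**Part 3.** Construct $\widehat G_s$ by Lemma 2. By Part 1 and (F1), $\mathrm{Val}_G(s)\le\theta$ holds exactly when some positional strategy of Min in $\widehat G_s$ guarantees at most $\theta$. It fails exactly when some positional strategy of Max guarantees more than $\theta$. Either witness can be guessed and, by (F2), checked in exponential time. ∎

## 4. Complements on complexity

Nothing above depends on this section.

### The lower bound

In [12], EXPTIME-hardness for Reach and Disc is quoted from [7]. For completeness, here is a direct reduction using two clocks.

A *countdown game* has finitely many edges $(q,d,q')$ with positive integer weights $d$, an initial vertex $q_0$, and a budget $B\ge1$. All numbers are in binary. In each round, Player 1 names the weight $d$ of an outgoing edge, not exceeding the remaining budget. Player 2 picks an outgoing edge of that weight, and the budget drops by $d$. Player 1 wins exactly when the budget reaches $0$. Deciding the winner is EXPTIME-complete [8].

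Discard edges of weight above $B$, and put

$$K=2B+1,\qquad \lambda=1-\tfrac1{2K},\qquad \theta=B+2K,\qquad k=2\theta+1 .$$

Use clocks $x,y$, and start at $q_0$ with both equal to zero.

- Each vertex $q$ is a Min location with invariant $x\le y$.
- For each weight $d$ leaving $q$, an action with guard $x=d\wedge y\le B$ resets $x$ and leads to a Max location $(q,d)$ with invariant $x=0$. From there Max moves to any $q'$ such that $(q,d,q')$ is an edge.
- Each $q$ has two exits to the final location, with guards $x=0\wedge y=B$ and $y=k$. Both exits reset both clocks.
- The final location has invariant $x=y\le1$ and a loop with guard $x=1$ that resets both clocks.

This game satisfies (T) and is structurally non-Zeno. From the initial state it exits within $K$ moves.

If Player 1 wins, Min can exit at date $B$. Both payoffs are then at most $B+\sum_{n\ge1}\lambda^n\le\theta$. Otherwise Max can force the exit to occur at date $k$. Both payoffs are then at least $\lambda^Kk\ge k/2>\theta$. So both problems are EXPTIME-hard.

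### A consequence of recent algorithms

Two recent preprints give deterministic quasipolynomial algorithms for finite turn-based stochastic games. The first [14] treats mean payoff. The second [17] covers mean and discounted payoff through the reductions of [3].

Reach on $\widehat G_s$ reduces to mean payoff. Replace the moves of each final state by one move to $\hat s$ with reward $-\theta$. Under any positional pair the mean payoff from $\hat s$ is $(\mathrm{Reach}-\theta)/\mathbb E[N+1]$, so by (F1) the new value has the sign of $\mathrm{Val}_G(s)-\theta$.

A quasipolynomial of an exponential is exponential. Granting those algorithms, which I have not verified, Part 3 therefore improves to EXPTIME.

## References

1. R. Alur, D. Dill. A theory of timed automata. *Theoret. Comput. Sci.* 126, 1994.
2. E. Asarin, O. Maler. As soon as possible: time optimal control for timed automata. HSCC 1999.
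3. D. Andersson, P. B. Miltersen. The complexity of solving stochastic games on graphs. ISAAC 2009.
4. J. Filar, K. Vrieze. *Competitive Markov Decision Processes*. Springer, 1997.
5. V. Forejt, M. Kwiatkowska, G. Norman, A. Trivedi. Expected reachability-time games. *Theoret. Comput. Sci.* 631:139–160, 2016; arXiv:1604.04435. Conference version: FORMATS 2010.
6. J. Gunawardena. Min-max functions. *Discrete Event Dynamic Systems* 4, 1994.
7. M. Jurdziński, M. Kwiatkowska, G. Norman, A. Trivedi. Concavely-priced probabilistic timed automata. CONCUR 2009.
8. M. Jurdziński, F. Laroussinie, J. Sproston. Model checking probabilistic timed automata with one or two clocks. *Log. Methods Comput. Sci.* 4(3), 2008.
9. M. Jurdziński, A. Trivedi. Reachability-time games on timed automata. ICALP 2007; arXiv:0907.3414.
10. M. Jurdziński, A. Trivedi. Average-time games. FSTTCS 2008; full version arXiv:0910.2891.
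11. M. Kwiatkowska, G. Norman, D. Parker. Verification and control of turn-based probabilistic real-time games. arXiv:1906.09142, 2019.
12. M. Kwiatkowska, G. Norman, A. Trivedi. Quantitative games on probabilistic timed automata. arXiv:1001.1933, 2010.
13. T. Liggett, S. Lippman. Stochastic games with perfect information and time average payoff. *SIAM Review* 11, 1969.
14. OpenAI. Turn-based stochastic mean-payoff games in deterministic quasipolynomial time. Preprint, github.com/openai/math, October 2026.
15. M. Puterman. *Markov Decision Processes*. Wiley, 1994.
16. L. S. Shapley. Stochastic games. *Proc. Nat. Acad. Sci. USA* 39, 1953.
17. A. Soleymani, G. Farina. A quasipolynomial algorithm for $\ell_\infty$ contractions. arXiv:2610.30122, 2026.
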